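\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\Elow}{\mathcal{E}_{\mathrm{low}}}
\newcommand{\Ehigh}{\mathcal{E}_{\mathrm{high}}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1\,\vert\, #2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title[Dilute spin-polarized Fermi gas: A short proof]{Ground state energy of the dilute spin-polarized Fermi gas: A short proof of the lower bound}
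\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bound of Lauritsen and Seiringer [arXiv:2402.17558], which identifies the $p$-wave correction to the ground state energy of a dilute spin-polarized Fermi gas.
The proof completes two squares and uses no unitary transformations or a priori bounds.
It improves the relative error from $(ak_F)^{3/10}\lvert\log ak_F\rvert$ to $ak_F$, and it applies equally to hard spheres.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

At low density, the ground state energy of a quantum gas depends on the interaction mainly through its scattering length.
For bosons the leading term is due to Dyson \cite{Dys57} and to Lieb and Yngvason \cite{LY98}.
For fermions with spin, the first correction to the energy of the free gas was obtained in \cite{LSS05} and by another method in \cite{FGHP21}, and the proof of the second correction was completed in \cite{GHNS25}.
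These results concern $s$-wave scattering.
When all spins are aligned, antisymmetry forbids $s$-wave scattering, and the first correction is a much smaller $p$-wave effect.

The model consists of $N$ spinless fermions on the torus $\Lambda=\R^3/L\Z^3$, with Hamiltonian
\begin{equation*}
H_N=-\sum_{j=1}^N\Delta_{x_j}+\sum_{i<j}V(x_i-x_j)
\qquad\text{on }\textstyle\bigwedge^N L^2(\Lambda).
\end{equation*}
The potential $V\geq0$ has finite range and is extended periodically.
We write $E_N$ for the infimum of the quadratic form of $H_N$ over normalized states, and $k_F=(6\pi^2N/L^3)^{1/3}$ for the Fermi momentum.
If $a$ is the $p$-wave scattering length of $V$, then in the thermodynamic limit
\begin{equation}\label{eqn.expansion}
\frac{E_N}{N}=k_F^2\left[\frac35+\frac{2}{5\pi}a^3k_F^3+o(a^3k_F^3)\right]
\qquad\text{as }ak_F\to0 .
\end{equation}
Both halves of \eqref{eqn.expansion} are theorems of Lauritsen and Seiringer.
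The upper bound \cite{LS24a} rests on a cluster expansion.
The lower bound \cite{LS24b} follows the approach of \cite{FGHP21}: the Hamiltonian is conjugated by a particle-hole transformation and by the exponential of a quartic operator.
This requires estimating the many terms of three commutators, in part by Birman--Solomjak trace-norm bounds, and propagating a priori bounds with Gr\"onwall's lemma.
The positive-temperature version \cite{LS24c} uses a similar exponential. We know of no other proof of the lower bound.

Here we obtain the lower bound by discarding two non-negative squares and estimating the three terms that remain.
Apart from basic facts about the two-body scattering equation, the argument is self-contained.

\subsection{Precise statement of results}
We use the variational definition of the scattering length from \cite[Definition 1.1]{LS24a}, which allows for a hard core.

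\begin{defn}\label{defn.a}
The $p$-\emph{wave scattering length} $a=a(V)$ is given by
\begin{equation*}
12\pi a^3=\inf\left\{\int_{\R^3}|x|^2\Bigl(|\nabla f|^2+\tfrac12V|f|^2\Bigr)\ud x\ :\ f(x)\to1\text{ as }|x|\to\infty\right\}.
\end{equation*}
\end{defn}

For $V\in L^1$ this agrees with \cite[Definition 1.1]{LS24b}: the scattering equation used there is the Euler--Lagrange equation of this problem, written for $\varphi_0=1-f$.

\begin{thm}\label{thm.main}
There is a universal constant $C$ with the following property.
Let $V:\R^3\to[0,\infty]$ be measurable and radial, with $V(x)=0$ for $|x|>R_0$.
If $N\geq2$ and $R_0k_F\leq1$, then
\begin{equation*}
\frac{E_N}{N}\geq k_F^2\left[\frac35+\frac{2}{5\pi}a^3k_F^3-Ca^3k_F^3\bigl(ak_F+R_0^2k_F^2\bigr)-CN^{-1/3}\right].
\end{equation*}
\end{thm}

\begin{remark}[{Comparison to \cite{LS24b}}]
The third term in the bracket is at most $C(1+R_0/a)(ak_F)^4$ in size.
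Hence Theorem~\ref{thm.main} contains \cite[Theorem 1.2]{LS24b}, where $V\in L^1$ and this term is $O((ak_F)^{3+3/10}\lvert\log ak_F\rvert)$, with a constant that also depends on $\norm{V}_{L^1}$.
In \cite{LS24b} the Fermi momentum is the radius of a ball containing exactly $N$ lattice momenta.
That convention changes $k_F$ by a factor $1+O(N^{-1/3})$, which only affects the last error term.
\end{remark}

\subsubsection{Two dimensions}
On $\R^2/L\Z^2$ we put $k_F=(4\pi N/L^2)^{1/2}$, and in Definition~\ref{defn.a} we replace $\R^3$ by $\R^2$ and $12\pi a^3$ by $4\pi a^2$.
The same method then gives a stronger form of \cite[Theorem 1.8]{LS24b}.

\begin{thm}[Two dimensions]\label{thm.2d}
Let $V:\R^2\to[0,\infty]$ be measurable and radial, with $V(x)=0$ for $|x|>R_0$.
If $N\geq2$ and $R_0k_F\leq1$, then, with a universal constant $C$,
\begin{equation*}
\frac{E_N}{N}\geq k_F^2\left[\frac12+\frac14a^2k_F^2-Ca^2k_F^2\bigl((ak_F)^{2/3}+R_0^2k_F^2\bigr)-CN^{-1/2}\right].
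\end{equation*}
\end{thm}

\subsection{Second quantization}
Theorem~\ref{thm.main} is invariant under a change of the unit of length, so from now on we take $k_F=1$. Then
\begin{equation*}
L^3=6\pi^2N,\qquad L\geq4,\qquad R_0\leq1 .
\end{equation*}

\begin{notation}
Momenta range over $\frac{2\pi}{L}\Z^3$, the Fermi ball is $B_F=\{k:|k|\leq1\}$, and $\hat h(k)=\int h(x)e^{-ikx}\ud x$.
Functions supported in the unit ball of $\R^3$ are also regarded as functions on $\Lambda$.
Repeated indices $\mu,\nu\in\{1,2,3\}$ are summed.
Inner products are antilinear in the first argument.
All constants $C$, including those implicit in $O(\cdot)$, are universal.
\end{notation}

Let $a_k$ be the annihilation operator of the plane wave $L^{-3/2}e^{ikx}$, and set
\begin{equation*}
a_x=\frac1{L^{3/2}}\sum_ke^{ikx}a_k,\qquad
c_x=\frac1{L^{3/2}}\sum_{k\in B_F}e^{ikx}a_k,\qquad
b_x=a_x-c_x .
\end{equation*}
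(The letter $a$ without a subscript is always the scattering length.)
Throughout, $\psi$ is an arbitrary normalized $N$-particle state of finite energy.
Thus $a_x\psi=\sqrt N\,\psi(x,\cdot)$, and the occupation numbers $n_k=\norm{a_k\psi}^2\in[0,1]$ satisfy $\sum_kn_k=\int\norm{a_x\psi}^2\ud x=N$.
The energy of $\psi$ is
\begin{equation}\label{eqn.energy}
\langle H_N\rangle_\psi=\sum_k|k|^2n_k+\frac12\iint V(x-y)\norm{a_ya_x\psi}^2\ud x\ud y .
\end{equation}
If $A_y=L^{-3/2}\sum_kh(k)e^{iky}a_k$ with $h$ finitely supported, then the anti-commutation relations and Parseval's identity give
\begin{equation}\label{eqn.CAR}
\begin{gathered}
\norm{A_y}^2=\frac1{L^3}\sum_k|h(k)|^2,\\
\int\norm{A_y\psi}^2\ud y=\sum_k|h(k)|^2n_k,\qquad
\int\norm{A_y^*\psi}^2\ud y=\sum_k|h(k)|^2(1-n_k).
\end{gathered}
\end{equation}
In particular $c_y$ and its derivatives $\nabla^\mu c_y$ have norm at most $C$. We define
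\begin{equation}\label{eqn.def.D}
D^\mu_y=c_y\nabla^\mu c_y,\qquad
\mcD=\sum_{\mu}\int\norm{D_y^\mu\psi}^2\ud y,
\qquad\text{so that}\qquad \norm{D^\mu_y}\leq C,\quad \mcD\leq CN .
\end{equation}

\subsection{Heuristics}
Since $c_y^2=0$, Taylor's formula gives $c_yc_x\approx(x-y)^\mu D_y^\mu$ for $x$ close to $y$, an observation used throughout \cite{LS24b}.
The interaction should deform the linear function $z$ into the zero-energy $p$-wave $zf(z)$, where $f$ is the minimizer in Definition~\ref{defn.a}.
For the ground state one therefore expects
\begin{equation}\label{eqn.guess}
a_ya_x\psi\approx f(x-y)\,(x-y)^\mu D^\mu_y\psi\qquad\text{for }|x-y|\ll1 .
\end{equation}
We shall neither prove nor assume \eqref{eqn.guess}. Its only role is to suggest the first square, which is the squared difference of its two sides, weighted by $V$.
Discarding this square leaves a term linear in $a_x\psi$, and the kinetic energy of the momenta $|k|>2$ is used to complete a second square.
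The kinetic energy of the holes in the Fermi ball is still available afterwards, and it absorbs every error that involves the number of excitations.

\begin{remark}[Relation to earlier methods]
Completing a square in the potential energy is a device from the theory of Bose gases \cite{BFS20,FS20}.
A kinetic square with a cubic correction to $a_k$, and the three-body remainder it produces, appear in \cite{Bro25,BBCO24}.
For fermions, squares were completed in \cite{CHN24} in the mean-field regime and in \cite{GHNS25} for the dilute gas with spin.
The latter work is the closest to ours, as it uses both a potential and a kinetic square. It drops the interaction between equal spins, whose contribution is far below its error term.
Spending only the high momenta on the scattering process goes back to \cite{LSS05}, and \eqref{eqn.excitations} below is the counting argument of \cite{FGHP21}, also used in \cite{LS24b}.

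Two choices make the present proof short.
First, the operator $D_y$ in \eqref{eqn.guess} does not depend on $x$, so the right-hand side solves the scattering equation in $x$ exactly and $f$ needs no cut-off.
Second, we bound the energy denominator of the kinetic square by the Fourier transform of an explicit integrable function, after which Young's inequality controls the whole three-body remainder.
\end{remark}

\section{Rigorous Analysis}

\subsection{The scattering function}\label{sec.scat}
We recall the standard properties of the minimizer $f$ in Definition~\ref{defn.a} for bounded $V$; see \cite[Appendix A]{LY01}, applied in five dimensions, or \cite[Section 2.1]{LS24a}.
It is radial and satisfies
\begin{equation}\label{eqn.scat}
0\leq f\leq1,\qquad
r^4f'(r)=\frac12\int_0^rs^4V(s)f(s)\ud s,\qquad
f(r)=1-\frac{a^3}{r^3}\quad\text{for }r\geq R_0 .
\end{equation}
Also $a\leq R_0$ for every $V$, as the trial function $(1-R_0^3/r^3)_+$ shows.

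It is enough to prove Theorem~\ref{thm.main} for bounded $V$.
Indeed, replacing $V$ by $V_n=\min\{V,n\}$ can only lower $E_N$, and the constant in the theorem is universal, so we just need $a(V_n)\to a(V)$.
The sequence $a(V_n)$ is non-decreasing and bounded by $a(V)$.
The minimizers $f_n$ are therefore bounded in $H^1_{\mathrm{loc}}(\R^3\setminus\{0\})$, and a subsequence converges weakly and almost everywhere.
By \eqref{eqn.scat} the limit tends to $1$ at infinity.
Using it as a trial function for $V$, we get $a(V)\leq\lim a(V_n)$ from weak lower semicontinuity and Fatou's lemma.

From now on $V$ is bounded. We introduce the bounded, real, odd vector field
\begin{equation*}
g(x)=\tfrac12\,x\,V(x)f(x).
\end{equation*}

\begin{lemma}[Properties of $g$]\label{lem.g}
We have
\begin{equation}\label{eqn.g}
\int|x||g|=12\pi a^3,\qquad
\int|g|\leq12\pi a^2,\qquad
\int_{\R^3}\frac{g(x')}{4\pi|x-x'|}\ud x'=x\,(1-f(x)).
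\end{equation}
Moreover, with $\beta=\frac13\int(1-f)|x||g|$,
\begin{equation}\label{eqn.moments}
\int g^\mu x^\nu=4\pi a^3\delta^{\mu\nu},\qquad
\int g^\mu x^\nu(1-f)=\beta\,\delta^{\mu\nu}.
\end{equation}
\end{lemma}

\begin{proof}
For large $r$, \eqref{eqn.scat} gives $\int|x||g|=4\pi r^4f'(r)=12\pi a^3$. It also gives
\begin{equation*}
1\geq\int_0^\infty f'(r)\ud r=\frac16\int_0^\infty sV(s)f(s)\ud s=\frac1{12\pi}\int|x|^{-2}|g| .
\end{equation*}
Hence $\int|g|\leq(\int|x||g|)^{2/3}(\int|x|^{-2}|g|)^{1/3}\leq12\pi a^2$ by H\"older's inequality.
Next, $-\Delta[x(1-f)]=x(f''+4f'/r)=g$, and $x(1-f)$ vanishes at infinity. This proves the last identity in \eqref{eqn.g}.
Finally, \eqref{eqn.moments} follows from rotational symmetry.
\end{proof}

\subsection{The kinetic energy}
Comparing lattice points with the cubes centred at them, we find
\begin{equation}\label{eqn.count}
\#\{k:|k|\leq r\}=Nr^3+O(N^{2/3})\qquad\text{uniformly for }0\leq r\leq2 .
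\end{equation}
Integration against $2r\ud r$ over $[0,1]$ yields
\begin{equation}\label{eqn.sums}
\sum_{k\in B_F}(1-|k|^2)=\frac25N+O(N^{2/3}),
\qquad\text{and hence}\qquad
\sum_{k\in B_F}|k|^2=\frac35N+O(N^{2/3}).
\end{equation}
Define the kinetic energy of the holes and the number of excitations of $\psi$ by
\begin{equation*}
\mcK=\sum_{k\in B_F}(1-|k|^2)(1-n_k),\qquad
\mcN=\sum_{k\in B_F}(1-n_k)+\sum_{k\notin B_F}n_k\leq CN .
\end{equation*}
Since $\sum_kn_k=N$,
\begin{equation}\label{eqn.kinetic}
\begin{aligned}
\sum_k|k|^2n_k
&=N-\sum_{k\in B_F}(1-|k|^2)+\mcK+\sum_{k\notin B_F}(|k|^2-1)n_k\\
&\geq\frac35N-CN^{2/3}+\mcK+\sum_{|k|>2}(|k|^2-1)n_k .
\end{aligned}
\end{equation}
For the same reason $\mcN=2\sum_{k\in B_F}(1-n_k)+N-\#B_F$.
By \eqref{eqn.count}, at most $C\eps N+CN^{2/3}$ momenta $k\in B_F$ have $1-|k|^2<\eps$.
Treating these separately, we obtain
\begin{equation}\label{eqn.excitations}
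\frac\eps2\,\mcN\leq\mcK+C\eps^2N+CN^{2/3}\qquad\text{for all }0\leq\eps\leq1 .
\end{equation}

\subsection{Completing the squares}
The first square is
\begin{equation*}
\frac12\iint V(x-y)\,\bigl\lVert a_ya_x\psi-f(x-y)(x-y)^\mu D_y^\mu\psi\bigr\rVert^2\ud x\ud y\geq0 .
\end{equation*}
By \eqref{eqn.moments} we have $\frac12\int Vf^2x^\mu x^\nu=\int g^\mu x^\nu f=(4\pi a^3-\beta)\delta^{\mu\nu}$. Expanding the square thus gives
\begin{equation}\label{eqn.square1}
\begin{aligned}
&\frac12\iint V(x-y)\norm{a_ya_x\psi}^2\ud x\ud y\\
&\qquad\geq2\Re\iint g^\mu(x-y)\ip{D_y^\mu\psi}{a_ya_x\psi}\ud x\ud y-(4\pi a^3-\beta)\mcD .
\end{aligned}
\end{equation}
Since $g\in L^2$, Parseval's identity in $x$ shows that the double integral on the right equals
\begin{equation}\label{eqn.def.T}
\sum_k\ip{T_k\psi}{a_k\psi},
\qquad\text{where}\qquad
T_k=\frac{\hat g^\mu(k)}{L^{3/2}}\int e^{-iky}a_y^*D_y^\mu\ud y .
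\end{equation}
Each $T_k$ is a linear combination of the finitely many operators $a^*_{p+q-k}a_pa_q$ with $p,q\in B_F$.

The second square is $\norm{(|k|^2-1)a_k\psi+T_k\psi}^2\geq0$. For $|k|>2$ it reads
\begin{equation}\label{eqn.square2}
(|k|^2-1)n_k+2\Re\ip{T_k\psi}{a_k\psi}\geq-\frac{\norm{T_k\psi}^2}{|k|^2-1}.
\end{equation}
Inserting \eqref{eqn.kinetic} and \eqref{eqn.square1}--\eqref{eqn.square2} into \eqref{eqn.energy}, we arrive at
\begin{equation}\label{eqn.main}
\langle H_N\rangle_\psi\geq\frac35N-CN^{2/3}+\mcK+2\Re\Elow-\Ehigh-(4\pi a^3-\beta)\mcD,
\end{equation}
where
\begin{equation*}
\Elow=\sum_{|k|\leq2}\ip{T_k\psi}{a_k\psi},\qquad
\Ehigh=\sum_{|k|>2}\frac{\norm{T_k\psi}^2}{|k|^2-1}.
\end{equation*}
The last three terms of \eqref{eqn.main} are controlled by the following estimates, valid for every $\psi$.

\begin{prop}[High momenta]\label{prop.high}
We have $\Ehigh\leq\beta\mcD+Ca^4N$.
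\end{prop}

\begin{prop}[Low momenta]\label{prop.low}
We have $|\Elow-4\pi a^3\mcD|\leq Ca^3\sqrt{N\mcN}+Ca^3R_0^2N$.
\end{prop}

\begin{prop}[The pair term]\label{prop.D}
We have $\mcD\geq\dfrac{N}{10\pi^2}-C\mcN-CN^{2/3}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Apply Propositions~\ref{prop.high} and~\ref{prop.low} in \eqref{eqn.main}.
The total coefficient of $\mcD$ is $8\pi a^3-\beta-(4\pi a^3-\beta)=4\pi a^3$.
Proposition~\ref{prop.D}, together with $\mcN\leq C\sqrt{N\mcN}$ and $a\leq1$, then gives
\begin{equation*}
\langle H_N\rangle_\psi\geq\frac35N+\frac2{5\pi}a^3N+\mcK-Ca^3\sqrt{N\mcN}-C(a^4+a^3R_0^2)N-CN^{2/3}.
\end{equation*}
By \eqref{eqn.excitations} with $\eps=a^2$,
\begin{equation*}
Ca^3\sqrt{N\mcN}\leq\frac{a^2}2\mcN+\frac{C^2}2a^4N\leq\mcK+C'a^4N+C'N^{2/3}.
\end{equation*}
So $\mcK$ cancels, and the resulting bound does not depend on $\psi$. It is the claimed inequality for $k_F=1$.
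\end{proof}

\subsubsection*{Structure of the paper}
Section~\ref{sec.bounds} proves the three propositions, and Appendix~\ref{sec.2d} proves Theorem~\ref{thm.2d}.

\section{Bounding the Remaining Terms}\label{sec.bounds}

\subsection{High momenta}
\begin{proof}[Proof of Proposition~\ref{prop.high}]
For $|k|^2\geq3$ we have
\begin{equation}\label{eqn.def.Gamma}
\frac1{|k|^2-1}\leq\frac1{|k|^2+1}+\frac4{(|k|^2+1)^2}=:\hat\Gamma(k),
\qquad\text{so}\qquad
\Ehigh\leq\sum_k\hat\Gamma(k)\norm{T_k\psi}^2,
\end{equation}
where the sum now runs over all $k$. The function on $\Lambda$ with Fourier coefficients $\hat\Gamma(k)$ is
\begin{equation*}
\Gamma(x)=\sum_{n\in\Z^3}\gamma(x+nL),\qquad\gamma(x)=\frac{1+2|x|}{4\pi|x|}\,e^{-|x|}.
\end{equation*}
It is positive, so $\norm{\Gamma}_{L^1(\Lambda)}=\hat\Gamma(0)=5$.
For $|x|\leq2$ and $n\neq0$ we have $|x+nL|\geq2|n|$, because $L\geq4$. Hence
\begin{equation}\label{eqn.Gamma.Coulomb}
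\Bigl|\Gamma(x)-\frac1{4\pi|x|}\Bigr|\leq C\qquad\text{for }0<|x|\leq2 .
\end{equation}

Use $a_ya_z^*=\delta(y-z)-a_z^*a_y$, and note that $D_y^\mu$ commutes with all annihilation operators. This gives
\begin{equation*}
\norm{T_k\psi}^2=\frac{\overline{\hat g^\mu(k)}\,\hat g^\nu(k)}{L^3}
\left[\int\ip{D_y^\mu\psi}{D_y^\nu\psi}\ud y-\iint e^{ik(y-z)}\ip{D_y^\mu a_z\psi}{D_z^\nu a_y\psi}\ud y\ud z\right].
\end{equation*}
Since $g$ is real and odd, $\hat\Gamma\,\overline{\hat g^\mu}\,\hat g^\nu$ are the Fourier coefficients of $M^{\mu\nu}=-g^\mu*\Gamma*g^\nu$. They are absolutely summable because $g\in L^2$. Therefore
\begin{equation}\label{eqn.two.three}
\begin{aligned}
\sum_k\hat\Gamma(k)\norm{T_k\psi}^2
&=M^{\mu\nu}(0)\int\ip{D_y^\mu\psi}{D_y^\nu\psi}\ud y\\
&\quad-\iint M^{\mu\nu}(y-z)\ip{D_y^\mu a_z\psi}{D_z^\nu a_y\psi}\ud y\ud z .
\end{aligned}
\end{equation}
The field $g$ is supported in the unit ball, so \eqref{eqn.Gamma.Coulomb} and Lemma~\ref{lem.g} show that
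\begin{equation}\label{eqn.M0}
\begin{aligned}
M^{\mu\nu}(0)&=\iint g^\mu(x)\Gamma(x-x')g^\nu(x')\ud x\ud x'\\
&=\int g^\mu x^\nu(1-f)+O\bigl(\norm{g}_{L^1}^2\bigr)=\beta\,\delta^{\mu\nu}+O(a^4).
\end{aligned}
\end{equation}
As $\mcD\leq CN$, the first term in \eqref{eqn.two.three} is at most $\beta\mcD+Ca^4N$.

The second term is the three-body remainder. Young's inequality gives
\begin{equation}\label{eqn.M1}
\norm{M^{\mu\nu}}_{L^1}\leq\norm{\Gamma}_{L^1}\norm{g}_{L^1}^2\leq Ca^4 .
\end{equation}
Since $\norm{D^\mu_y}\leq C$, the absolute value of the remainder is at most
\begin{equation*}
C\sum_{\mu,\nu}\iint|M^{\mu\nu}(y-z)|\,\norm{a_z\psi}\,\norm{a_y\psi}\ud y\ud z
\leq Ca^4\int\norm{a_y\psi}^2\ud y=Ca^4N .\qedhere
\end{equation*}
\end{proof}

\subsection{Low momenta}
\begin{proof}[Proof of Proposition~\ref{prop.low}]
By \eqref{eqn.def.T},
\begin{equation*}
\Elow=\int\ip{D_y^\mu\psi}{a_y\ell_y^\mu\psi}\ud y,\qquad
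\ell_y^\mu=\frac1{L^{3/2}}\sum_{|k|\leq2}\overline{\hat g^\mu(k)}\,e^{iky}a_k .
\end{equation*}
Put $w_y^\mu=\ell_y^\mu-4\pi a^3\nabla^\mu c_y$. Writing $a_y=c_y+b_y$, we get
\begin{equation}\label{eqn.low.split}
a_y\ell_y^\mu-4\pi a^3D_y^\mu=c_yw_y^\mu-\ell_y^\mu b_y .
\end{equation}
Now $\overline{\hat g(k)}=i\int g(x)\sin(k\cdot x)\ud x$.
The inequalities $\lvert\sin t\rvert\leq|t|$ and $\lvert\sin t-t\rvert\leq|t|^3/6$ and Lemma~\ref{lem.g} give
\begin{equation*}
|\hat g(k)|\leq12\pi a^3|k|,\qquad
\bigl|\overline{\hat g(k)}-4\pi a^3\,ik\bigr|\leq2\pi a^3R_0^2|k|^3 .
\end{equation*}
We insert these into \eqref{eqn.CAR}. For $w_y^\mu$ we use the second bound when $k\in B_F$ and the first when $1<|k|\leq2$. The result is
\begin{equation*}
\norm{\ell_y^\mu}\leq Ca^3,\qquad
\int\norm{w_y^\mu\psi}^2\ud y\leq Ca^6\bigl(R_0^4N+\mcN\bigr).
\end{equation*}
In addition, $\norm{c_y}\leq C$ and $\int\norm{b_y\psi}^2\ud y=\sum_{k\notin B_F}n_k\leq\mcN$.
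By \eqref{eqn.low.split} and the Cauchy--Schwarz inequality,
\begin{equation*}
|\Elow-4\pi a^3\mcD|\leq Ca^3\,\mcD^{1/2}\bigl(R_0^4N+\mcN\bigr)^{1/2}.
\end{equation*}
The claim follows since $\mcD\leq CN$.
\end{proof}

\subsection{The pair term}
\begin{proof}[Proof of Proposition~\ref{prop.D}]
Fix $y$ and $\mu$, and abbreviate $c=c_y$ and $d=\nabla^\mu c_y$, so that $D_y^\mu=cd$. By the cubic symmetry of $B_F$,
\begin{equation*}
\{c,d^*\}=0,\qquad
\{c,c^*\}=\frac{\#B_F}{L^3}=:\rho_0\leq C,\qquad
\{d,d^*\}=\frac1{3L^3}\sum_{k\in B_F}|k|^2=:\kappa\leq C .
\end{equation*}
Also $\{c,d\}=0$. In particular the non-negative operators $cc^*$ and $dd^*$ commute, and
\begin{equation*}
(cd)^*cd=c^*c\,d^*d=(\rho_0-cc^*)(\kappa-dd^*)\geq\rho_0\kappa-\kappa\,cc^*-\rho_0\,dd^* .
\end{equation*}
Take the expectation in $\psi$, integrate over $y$ and sum over $\mu$.
By \eqref{eqn.CAR}, the integrated expectations of $cc^*$ and $dd^*$ are each at most $\sum_{k\in B_F}(1-n_k)\leq\mcN$.
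Thus $\mcD\geq3L^3\rho_0\kappa-C\mcN$. Finally, \eqref{eqn.count} and \eqref{eqn.sums} give
\begin{equation*}
3L^3\rho_0\kappa=\frac{\#B_F}{6\pi^2N}\sum_{k\in B_F}|k|^2=\frac N{10\pi^2}+O(N^{2/3}).\qedhere
\end{equation*}
\end{proof}

This completes the proof of Theorem~\ref{thm.main}.

\appendix

\section{The Proof in Two Dimensions}\label{sec.2d}

\begin{proof}[Proof of Theorem~\ref{thm.2d}]
Again take $k_F=1$, so that $L^2=4\pi N$ and $L\geq4$, and reduce to bounded $V$ as in Section~\ref{sec.scat}.
All operators are defined as before, with the volume $L^2$ in place of $L^3$.
Only \eqref{eqn.M0} and \eqref{eqn.M1} need a different argument. We first record the new constants.

The scattering equation is $r^3f'(r)=\frac12\int_0^rs^3Vf\ud s$, and $f=1-a^2/r^2$ for $r\geq R_0$.
As in Lemma~\ref{lem.g}, this gives $\int|x||g|=4\pi a^2$ and $\int|x|^{-1}|g|\leq4\pi$, hence $\int|g|\leq4\pi a$.
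The identities \eqref{eqn.moments} hold with $2\pi a^2$ in place of $4\pi a^3$ and with $\beta=\frac12\int(1-f)|x||g|$.
With $G(x)=-\frac1{2\pi}\log|x|$ we have $G*g=x(1-f)$, because both sides solve $-\Delta u=g$ and vanish at infinity (recall that $\int g=0$).

The lattice count \eqref{eqn.count} becomes $Nr^2+O(N^{1/2})$, and both sums in \eqref{eqn.sums} equal $N/2+O(N^{1/2})$.
Accordingly, in \eqref{eqn.kinetic}--\eqref{eqn.main} and in Proposition~\ref{prop.low} the quantities $\frac35N$, $N^{2/3}$, $4\pi a^3$ and $Ca^3$ become $\frac12N$, $N^{1/2}$, $2\pi a^2$ and $Ca^2$.
Proposition~\ref{prop.D} reads $\mcD\geq N/(8\pi)-C\mcN-CN^{1/2}$. The proofs are unchanged.

We turn to the high momenta. The function $\Gamma$ defined by \eqref{eqn.def.Gamma} is now the periodization of the radial function
\begin{equation*}
\gamma(r)=\frac{K_0(r)}{2\pi}+\frac{rK_1(r)}{\pi},
\qquad\text{with}\qquad
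\gamma'(r)=-\frac{K_1(r)}{2\pi}-\frac{rK_0(r)}{\pi},
\end{equation*}
where $K_0$ and $K_1$ are the modified Bessel functions.
They decay exponentially, and $K_1(r)-1/r$ and $rK_0(r)$ are bounded on $(0,\infty)$.
Hence $\norm{\nabla\Gamma}_{L^1(\Lambda)}\leq C$, and $h=\Gamma-G$ satisfies $|\nabla h|\leq C$ for $|x|\leq2$.
Since $\int g=0$,
\begin{align*}
\bigl|M^{\mu\nu}(0)-\beta\,\delta^{\mu\nu}\bigr|
&=\Bigl|\iint g^\mu(x)\bigl[h(x-x')-h(x)\bigr]g^\nu(x')\ud x\ud x'\Bigr|,\\
\norm{M^{\mu\nu}}_{L^1}
&\leq\norm{g}_{L^1}\int|g(x')|\,\norm{\Gamma(\cdot-x')-\Gamma}_{L^1}\ud x' .
\end{align*}
Both right-hand sides are at most $C\norm{g}_{L^1}\int|x||g|\leq Ca^3$.
Using these bounds in \eqref{eqn.two.three} in place of \eqref{eqn.M0} and \eqref{eqn.M1}, we get $\Ehigh\leq\beta\mcD+Ca^3N$.

Altogether,
\begin{equation*}
\langle H_N\rangle_\psi\geq\frac12N+\frac14a^2N+\mcK-Ca^2\sqrt{N\mcN}-C(a^3+a^2R_0^2)N-CN^{1/2}.
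\end{equation*}
Finally, \eqref{eqn.excitations} with $\eps=a^{4/3}$ gives
\begin{equation*}
Ca^2\sqrt{N\mcN}\leq\frac{a^{4/3}}2\mcN+\frac{C^2}2a^{8/3}N\leq\mcK+C'a^{8/3}N+C'N^{1/2},
\end{equation*}
and the theorem follows because $a^3\leq a^{8/3}$.
\end{proof}

\end{document}
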